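# Exact optical and thermal conductivities of the deformed four-dimensional STU model with magnetic charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the conductivity matrix of the deformed STU model, with one magnetic and three electric charges, at all frequencies and temperatures. A hidden $st^2$ truncation supplies exact thermal black branes for every allowed deformation. On them the four coupled gauge perturbations separate exactly into four scalar master equations. In the ordinary STU model this holds for four arbitrary charges. The longitudinal, Hall and thermal conductivities are rational functions of the four master conductivities, and their DC limits are elementary. Magnetic charge removes the zero-frequency pole, so it cannot be the origin of superconductivity. For equal electric charges $q$ and $T\to0$, the electrical conductivity has no maximum in the magnetic charge $p$, while the thermal conductivity is largest at $p=\sqrt{3/8}\,q$.

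**Keywords:** Holography; Black hole; Conductivity; Gauged supergravity.

## 1 Introduction

The AdS/CFT correspondence [1] turns transport in a strongly coupled medium into a wave problem on a black hole. It has been applied widely to condensed matter, and in particular to superconductors [2, 3]. The STU model of gauged supergravity is a natural setting, because it has four conserved currents and exact charged solutions. Klemm, Marrani, Petri and Santoli [4] studied a non-homogeneous deformation of this model and found a supersymmetric black hole with one magnetic and three electric charges.

Pourhassan and Bagheri-Mohagheghi [5] asked how transport in that background depends on the magnetic charge. They worked at low frequency on the extremal solution, dropped the coupling between the gauge fields, and proposed an approximate radial profile. They concluded that a critical magnetic charge near $137e$ maximizes superconductivity, and that the thermal conductivity grows with the magnetic charge.

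The obstacle to an exact answer is the coupling, which is generated by the metric perturbation. Jain [6] solved the coupled equations of the ordinary STU model at zero frequency and obtained the DC matrix for arbitrary electric charges. Master variables have been constructed for one charge or for equal charges, with the generic case left open [7], and the recent analysis of Ref. [8] also takes the non-zero chemical potentials equal. The analytic AC conductivities of Ref. [9] are at zero density. In a magnetic field, the AC response has been studied for a single gauge field [10, 11, 12], and DC horizon formulas are known [13, 14].

Here we solve the coupled problem. The results are the following.

1. The deformed model has exact black branes at any temperature, which contain the planar solution of Refs. [4, 5].
2. On these branes, and on the general four-charge STU brane, the perturbations decouple at every frequency. The principal currents are the eigenvectors of $3\,\mathrm{diag}(q_I^2)-qq^T$, whatever the frequency and temperature.
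3. The full conductivity matrix is given by (5.1) and (5.7). It is bounded whenever $p\neq0$, so the superconducting critical charge of Ref. [5] does not exist.
4. The DC electrical and thermal conductivities are given by (5.8) and (5.14). They show in what sense an optimal magnetic charge does exist.

Our change of variables is Jain's zero-frequency solution. Using such a solution to remove a mass term is familiar for one charge [15], and constant diagonalizations of black hole perturbations are known for dilaton black holes [16]. To our knowledge, the all-frequency decoupling of the conductivity equations for unequal charges is new.

Section 2 collects the transport equations. Section 3 constructs the backgrounds and decouples their perturbations. Section 4 gives the thermodynamics, section 5 the conductivities, and section 6 the conclusion.

## 2 Holographic superconductor

We set $8\pi G_N$ and the AdS radius to one, and consider

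$$L=\frac R2-\frac14G_{IJ}F^I_{\mu\nu}F^{J\mu\nu}+\cdots,\qquad I,J=0,1,2,3. \tag{2.1}$$

The dots stand for neutral scalars and for $F\wedge F$ terms whose coefficients vanish on the background. The matrix $G$ is positive and tends to the identity at the boundary. An electrically charged brane has

$$ds^2=-U\,dt^2+\frac{dr^2}{U}+W(dx^2+dy^2),\qquad WG\,A_t'=q, \tag{2.2}$$

where $q$ is the vector of charge densities.

Take $\delta A_x=\phi(r)e^{-i\omega t}$ and $\delta g_{tx}=Wh(r)e^{-i\omega t}$. Rotational symmetry prevents mixing with the scalars. The Maxwell equations and the $rx$ Einstein equation are [3, 6]

$$(UG\phi')'+\frac{\omega^2}{U}G\phi+qh'=0,\qquad W^2h'=-2\,q\cdot\phi,$$

and therefore

$$(UG\phi')'+\frac{\omega^2}{U}G\phi=\frac{2}{W^2}\,qq^T\phi. \tag{2.3}$$

The right-hand side is the term omitted in Ref. [5]. For ingoing solutions, the conductivity matrix $\tilde\sigma$ is defined by

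$$\tilde E=i\omega\phi(\infty),\qquad \tilde J=-\lim_{r\to\infty}UG\phi'=\tilde\sigma\tilde E. \tag{2.4}$$

Let $w=\epsilon+P$ be the enthalpy density. Momentum conservation produces a pole $iqq^T/(\omega w)$ in $\tilde\sigma$. A superconductor has an additional pole at $\omega=0$.

Suppose now that $F^0$ carries a magnetic flux $F^0_{xy}=p$ instead of electric charge, and has no kinetic mixing with the other fields. Its dual has the inverse coupling and electric charge $q_0=p$, so (2.3) applies after dualization. Tildes refer to this all-electric description, and $G$ always denotes its coupling matrix. At the boundary, the duality exchanges field and current [17, 11]:

$$\tilde E_0=\hat\epsilon J_0,\qquad \tilde J_0=\hat\epsilon E_0,\qquad \tilde E_i=E_i,\qquad \tilde J_i=J_i. \tag{2.5}$$

Here $i=1,2,3$, and $\hat\epsilon$ is the antisymmetric matrix on the $xy$ plane with $\hat\epsilon_{xy}=1$.

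Finally, let $\zeta=-\nabla T/T$, let $J^Q$ be the heat current, and let $\mu$ be the vector of chemical potentials. The Ward identities of Ref. [3], whose derivation is unchanged for several charges, give

$$\tilde J=\tilde\sigma\tilde E+\Big(\frac{iq}{\omega}-\tilde\sigma\mu\Big)\zeta,\qquad
J^Q=\Big(\frac{iq}{\omega}-\tilde\sigma\mu\Big)\cdot\tilde E+\Big(\frac{i(w-2\mu\cdot q)}{\omega}+\mu^T\tilde\sigma\mu\Big)\zeta. \tag{2.6}$$

In the magnetic description $-\mu_0$ is the magnetization. The currents defined by (2.5) and (2.6) are then the transport currents, with the magnetization currents subtracted [18].

## 3 Non-homogeneous STU black brane in four dimensions

The model with deformation parameter $A$ is specified by the cubic

$$\mathcal V(\lambda)=\lambda^1\lambda^2\lambda^3-\frac A3(\lambda^3)^3$$

and by positive gauge parameters $g_0,g^i$. The axions can be set to zero when $F^0$ is magnetic and the $F^i$ are electric. The remaining Lagrangian is [4]

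$$L=\frac R2-g_{ij}\,\partial\lambda^i\cdot\partial\lambda^j-\frac{\mathcal V}{4}F^0_{\mu\nu}F^{0\mu\nu}-\mathcal V g_{ij}F^i_{\mu\nu}F^{j\mu\nu}-V, \tag{3.1}$$

$$g_{ij}=-\tfrac14\,\partial_i\partial_j\ln\mathcal V,\qquad V=-\lambda^i(\partial_i\mathcal V)(g)-g_0\,g^i\partial_i\ln\mathcal V(\lambda).$$

The supersymmetric vacuum is $\lambda^i_\infty=g^i\sqrt{g_0/\mathcal V(g)}$. Unit AdS radius means $4g_0\mathcal V(g)=1$.

These expressions are covariant under linear changes of the $\lambda^i$. Define $\alpha=A(g^3)^2/(g^1g^2)$ and introduce new scalars $\xi,\tau,\eta$ by

$$\frac{\lambda^1}{\lambda^1_\infty}=\Big(1-\frac\alpha3\Big)\xi+\frac\alpha3\tau+\alpha\eta,\qquad
\frac{\lambda^2}{\lambda^2_\infty}=\tau-\eta,\qquad
\frac{\lambda^3}{\lambda^3_\infty}=\tau+\eta. \tag{3.2}$$

Substitution gives

$$\frac{\mathcal V}{\mathcal V_\infty}=\xi\tau^2-(\xi+\delta\tau)\eta^2-\delta\eta^3,\qquad \delta=\frac{4\alpha}{3-\alpha}. \tag{3.3}$$

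In these coordinates $g^i\propto(1,1,0)$, so

$$V=-\tfrac12\big(\xi+\xi^{-1}\big)-\big(\tau+\tau^{-1}\big)+O(\eta^2).$$

We transform the $A^i$ by the same linear map, obtaining $A^\xi,A^\tau,A^\eta$. We then normalize all four gauge fields to have unit coupling in the vacuum and dualize $A^0$. At $\eta=0$ the coupling matrix is diagonal:

$$G_0=\frac1{\xi\tau^2},\qquad G_\xi=\frac{\tau^2}{\xi},\qquad G_\tau=\xi,\qquad G_\eta=\frac{\xi+\delta\tau}{1+\delta}. \tag{3.4}$$

The vacuum exists and has positive kinetic terms exactly when $-1<\alpha<3$, that is, when $\delta>-1$. We assume this. The value $A=-2$, $g^i=1$, used in several figures of Ref. [5], lies outside this range.

Since (3.3) has no term linear in $\eta$, the Lagrangian has no term linear in $(\eta,A^\eta)$. Hence $\eta=A^\eta=0$ is a consistent truncation. The truncated theory is the $st^2$ model and does not depend on $A$. Ref. [4] noted the appearance of this model at $A=0$; by (3.3) it is present for every $A$.

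We can therefore import the known planar STU solution [19, 20, 21]. In our normalization it is

$$H_I=r+b_I,\qquad W^2=\prod_I H_I,\qquad \Delta\equiv UW=W^2-mr,$$

$$G_I=\frac{H_I^2}{W},\qquad A_t^I=\mu_I-\frac{q_I}{H_I},\qquad 2q_I^2=mb_I, \tag{3.5}$$

with $m>0$ and $q_0=p$. The horizon $r_+$ is the largest zero of $\Delta$, and we assume $r_+>0$.

For $A=0$, all four charges are free. For $A\ne0$, we use the basis $A^1=A^\xi$, $A^{2,3}=(A^\tau\mp A^\eta)/\sqrt2$ and impose $q_2=q_3$. Then

$$\xi=\frac{H_2^2}{W},\qquad \tau=\frac{H_1H_2}{W},\qquad \eta=0$$

is an exact solution of the deformed model. The only change to (3.5) is the coupling along the direction $n_\eta=(0,0,-1,1)/\sqrt2$, which becomes

$$G_\eta=\frac{H_2(H_2+\delta H_1)}{(1+\delta)W}. \tag{3.6}$$

We require $G_\eta(r_+)>0$, which is automatic for $\delta\geq0$.

In the original basis, the condition that $A^\eta$ is uncharged reads $q_3=(g^2/g^3)q_2-A(g^3/g^2)q_1$. This is exactly the relation obeyed by the charges in Ref. [5]. Comparing metrics and scalars shows that the planar solution used there is the member of our family with

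$$\Delta=(\varrho^2-\varrho_+^2)^2,\qquad \varrho=r+\tfrac14\sum_Ib_I. \tag{3.7}$$

We now decouple the perturbations, first for $A=0$. Put $H=\mathrm{diag}(H_I)$, $f=U/W=1-mr/W^2$ and $w=3m/2$. Differentiation gives

$$f'=\frac{m}{W^2}\Big(3-\sum_I\frac{b_I}{H_I}\Big)=\frac{2}{W^2}\big(w-q^TH^{-1}q\big). \tag{3.8}$$

Equation (2.3) reads

$$(fH^2\phi')'+\frac{\omega^2}{\Delta}H^2\phi=\frac2{W^2}qq^T\phi. \tag{3.9}$$

For any invertible matrix $Y(r)$ with $Y'=1$ and any vector $\Phi(r)$,

$$\big(fY^2(Y^{-1}\Phi)'\big)'=\big(f(Y\Phi'-\Phi)\big)'=Y(f\Phi')'-f'\Phi. \tag{3.10}$$

Taking $Y=H$ and $\Phi=H\phi$ turns (3.9) into

$$(f\Phi')'+\frac{\omega^2}{\Delta}\Phi=f'\left[H^{-1}+\frac{H^{-1}qq^TH^{-1}}{w-q^TH^{-1}q}\right]\Phi, \tag{3.11}$$

where we used (3.8). The key point is that the bracket is the inverse of a rank-one perturbation of $H$. By the Sherman–Morrison formula it equals $X^{-1}$, where

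$$X=H-\frac{qq^T}{w}=r+\frac Cw,\qquad C=3\,\mathrm{diag}(q_I^2)-qq^T. \tag{3.12}$$

The matrix $C$ is constant and symmetric. Let $\nu_a$ be its eigenvalues and $n_a$ an orthonormal basis of eigenvectors.

The function $w-q^TH^{-1}q$ is non-negative at $r_+$ by (3.8). It increases with $r$ when $q\neq0$, and equals $w$ when $q=0$. Hence $X$ is positive definite for $r>r_+$, and we may define master fields $\psi_a$ by

$$X^{-1}H\phi=\sum_a\psi_a\,n_a. \tag{3.13}$$

Applying (3.10) again, now with $Y=X$, gives the main result:

$$\boxed{\;(UZ_a\psi_a')'+\frac{\omega^2}{U}Z_a\psi_a=0,\qquad Z_a=\frac{(r+\nu_a/w)^2}{W}\;} \tag{3.14}$$

These are four independent Maxwell equations with no mass term. No approximation has been made in the frequency, the temperature or the charges.

For $A\neq0$, the vector $n_\eta$ is orthogonal to $q$ and is an eigenvector of both $H$ and $C$. It therefore decouples in (2.3), and on its orthogonal complement the calculation is unchanged. Thus (3.14) still holds, with $Z_a$ replaced by $G_\eta$ for $n_a=n_\eta$. This is the only place where the deformation enters the conductivities.

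As an example, for $q_1=q_2=q_3=q$ the eigenvalues of $C$ are $3q^2$ (twice) and $p^2\pm|p|\sqrt{p^2+3q^2}$.

## 4 Thermodynamics

A subscript or superscript $+$ denotes a horizon value. The entropy density, temperature and chemical potentials are

$$s=2\pi W_+,\qquad T=\frac{W_+f'(r_+)}{4\pi},\qquad \mu_I=\frac{q_I}{H_I(r_+)}.$$

At the horizon, (3.8) becomes

$$w=Ts+\mu\cdot q, \tag{4.1}$$

which identifies $w$ with the enthalpy density.

The horizon condition $m=W_+^2/r_+$ gives $b_I/r_+=8\pi^2q_I^2/s^2$. It is convenient to define

$$u_I=\frac{r_+}{H_I(r_+)}=\frac{s^2}{s^2+8\pi^2q_I^2},\qquad \Lambda=\sqrt{u_0u_1u_2u_3}. \tag{4.2}$$

Then $r_+^2=\Lambda W_+$, and

$$T=\frac1{4\pi}\sqrt{\frac{s}{2\pi\Lambda}}\,\Big(\sum_Iu_I-1\Big),\qquad G_I^+=\frac{\Lambda}{u_I^2},\qquad G_\eta^+=\frac{\Lambda\,(u_1+\delta u_2)}{(1+\delta)\,u_1u_2^2}. \tag{4.3}$$

Zero temperature means $\sum_Iu_I=1$, which requires all four charges to be non-zero.

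For $T>0$, the matrix $X(r_+)$ is positive definite, so every $Z_a^+$ is positive. At $T=0$ it has a one-dimensional kernel, spanned by $\mu$. Exactly one master coupling then vanishes at the horizon, namely $Z=(r-r_+)^2/W$.

## 5 Conductivities

### 5.1 Electrical conductivity

Let $\sigma_a(\omega)$ be the conductivity of the $a$-th master equation, defined as in (2.4). The map (3.13) preserves the ingoing condition. Near the boundary, $\phi=\phi(\infty)+\tilde J/r+\cdots$, so

$$\sum_a\psi_an_a=\phi(\infty)+\frac1r\Big(\tilde J+\frac{qq^T}{w}\phi(\infty)\Big)+\cdots .$$

Therefore

$$\boxed{\;\tilde\sigma(\omega)=\frac i\omega\frac{qq^T}{w}+\Sigma(\omega),\qquad \Sigma(\omega)=\sum_a\sigma_a(\omega)\,n_an_a^T\;} \tag{5.1}$$

The $n_a$ depend only on the ratios of the charges. In particular, the matrices $\Sigma$ at different frequencies and temperatures all commute.

We next show that each $\sigma_a$ has the following properties:

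- it is analytic for $\mathrm{Im}\,\omega>0$, and continuous on the closed upper half-plane;
- its real part is positive there for $\omega\ne0$;
- it tends to $1$ as $|\omega|\to\infty$, and equals $Z_a^+$ at $\omega=0$.

Drop the index $a$. Let $z=\int_r^\infty dr/U$, with a dot for $d/dz$, and put $\gamma=\dot Z/2Z$. The variables $\chi_1=\sqrt Z\,\psi$ and $\chi_2=\sqrt Z\,\dot\psi/i\omega$ obey

$$\dot\chi_1=\gamma\chi_1+i\omega\chi_2,\qquad \dot\chi_2=-\gamma\chi_2+i\omega\chi_1,\qquad \sigma=\frac{\chi_2(0)}{\chi_1(0)}. \tag{5.2}$$

The ingoing condition is $\chi_{1,2}\sim e^{i\omega z}$ as $z\to\infty$. From (5.2),

$$\frac{d}{dz}\mathrm{Re}(\bar\chi_1\chi_2)=-\mathrm{Im}\,\omega\,\big(|\chi_1|^2+|\chi_2|^2\big). \tag{5.3}$$

Integrating from the horizon gives $\mathrm{Re}(\bar\chi_1\chi_2)>0$ at $z=0$. Hence $\chi_1(0)\ne0$ and $\mathrm{Re}\,\sigma>0$ for $\omega\neq0$.

Suppose first that $Z^+>0$. Then $\ln Z$ has bounded variation, so $\gamma$ is integrable. The functions $\theta_\pm=\frac12e^{-i\omega z}(\chi_1\pm\chi_2)$ satisfy

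$$\theta_+(z)=1-\int_z^\infty\gamma\,\theta_-\,dz',\qquad \theta_-(z)=-\int_z^\infty e^{2i\omega(z'-z)}\gamma\,\theta_+\,dz'.$$

Iteration gives a series of Bremmer type [22]:

$$\sigma=\frac{\sum_{n\ge0}I_n}{\sum_{n\ge0}(-1)^nI_n},\qquad
I_n=\int_{0<z_1<\cdots<z_n}e^{2i\omega(z_n-z_{n-1}+\cdots\pm z_1)}\prod_{j=1}^n\gamma(z_j)\,dz_j, \tag{5.4}$$

with $I_0=1$. For $\mathrm{Im}\,\omega\geq0$ we have $|I_n|\le(\int|\gamma|\,dz)^n/n!$. Both sums therefore converge uniformly, which proves analyticity and continuity. At large frequency $I_n\to0$ for $n\geq1$, by the Riemann–Lebesgue lemma, so $\sigma\to1$. At $\omega=0$ we have $I_n=(\frac12\ln Z^+)^n/n!$, so $\sigma(0)=Z^+$.

It remains to treat the channel $Z=(r-r_+)^2/W$ at $T=0$. Here $\Delta$ has an exactly double zero, because $\Delta''=(W^2)''>0$. Equation (5.2) gives

$$\ddot\chi_2+(\omega^2-\mathcal U)\chi_2=0,\qquad \mathcal U=\sqrt Z\,\frac{d^2Z^{-1/2}}{dz^2}.$$

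The first $z$-derivative of $Z^{-1/2}$ is analytic in $r$ at $r_+$. Hence $\mathcal U=O((r-r_+)^3)=O(z^{-3})$.

When $\int(1+z)|\mathcal U|\,dz<\infty$, the solution asymptotic to $e^{i\omega z}$ and its derivative are analytic in the upper half-plane and continuous up to the real axis, including $\omega=0$. They approach their free forms at large $|\omega|$ [23]. At $\omega=0$ this solution is the bounded one, proportional to $Z^{-1/2}\int_z^\infty Z\,dz'$. Since $\sigma=i\omega\chi_2/(\dot\chi_2+\gamma\chi_2)$ at $z=0$, we find $\sigma(\infty)=1$ and

$$\sigma=-i\omega\int_{r_+}^\infty\frac{(r-r_+)^2}{\Delta}\,dr+o(\omega). \tag{5.5}$$

Thus $\sigma(0)=0=Z^+$, and the listed properties hold in every channel.

In particular, since $X(r_+)=\mathsf L H(r_+)$ with $\mathsf L=1-q\mu^T/w$,

$$\Sigma(0)=\mathsf L\,G^+\mathsf L^T. \tag{5.6}$$

For $A=0$ this is Jain's DC matrix [6], up to overall normalization. For four equal charges its eigenvalues are $1,1,1$ and $(Ts/w)^2$, the known Reissner–Nordström values.

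We now return to the magnetic description. Solving (2.5) for the currents gives

$$J_0=\frac{E_0+\tilde\sigma_{0j}\hat\epsilon E_j}{\tilde\sigma_{00}},\qquad
J_i=\frac{\tilde\sigma_{i0}}{\tilde\sigma_{00}}\hat\epsilon E_0+\Big(\tilde\sigma_{ij}-\frac{\tilde\sigma_{i0}\tilde\sigma_{0j}}{\tilde\sigma_{00}}\Big)E_j.$$

Let $p\neq0$, let $e_I$ be the standard basis, and define $k_i=e_i-(q_i/p)e_0$. Since $k_i\cdot q=0$, we have $\tilde\sigma k_i=\Sigma k_i$. The non-zero components of the conductivity, together with $\sigma^{yy}=\sigma^{xx}$ and $\sigma^{yx}=-\sigma^{xy}$, are therefore

$$\boxed{\begin{aligned}
\sigma^{xx}_{00}&=\frac{-i\omega w}{p^2-i\omega w\,\Sigma_{00}},\\
\sigma^{xy}_{0i}=\sigma^{xy}_{i0}&=\frac{q_i}{p}+\sigma^{xx}_{00}\;k_i^T\Sigma e_0,\\
\sigma^{xx}_{ij}&=k_i^T\Sigma k_j-\sigma^{xx}_{00}\,(k_i^T\Sigma e_0)(k_j^T\Sigma e_0).
\end{aligned}} \tag{5.7}$$

The denominator equals $p^2$ at $\omega=0$. Elsewhere in the closed upper half-plane it equals $-i\omega w\tilde\sigma_{00}$, which is non-zero because $\mathrm{Re}\,\tilde\sigma_{00}>0$. Also $\sigma^{xx}_{00}\to1$ at large frequency.

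It follows that, **for every $p\ne0$ and every $T\ge0$, all the conductivities are continuous and bounded on the closed upper half-plane.** They contain no pole and no delta function.

At $p=0$, the direction $e_0$ decouples and $\sigma^{xx}_{ij}=\tilde\sigma_{ij}$. The only pole is then the one required by momentum conservation. There is no superconducting contribution at any magnetic charge.

The DC limit follows from (5.6) and $\mathsf L^Tk_i=k_i$:

$$\sigma^{xx}_{00}=0,\qquad \sigma^{xy}_{0i}=\frac{q_i}{p},\qquad \sigma^{xx}_{ij}=G^+_{ij}+G_0^+\,\frac{q_iq_j}{p^2}. \tag{5.8}$$

The horizon couplings are given in (4.3). At fixed $s$ and $q_i$, the conductivity along the electric charge vector diverges like $p^{-2}$ as the magnetic charge is removed.

To compare with the search for a critical charge in Ref. [5], take $T=0$, $q_1=q_2=q_3=q>0$ and $p>0$. This is allowed for every $\delta>-1$. Then $u_i=u$ and $u_0=1-3u$, and

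$$\frac{p^2}{q^2}=\frac{3u^2}{(1-u)(1-3u)} \tag{5.9}$$

increases from $0$ to $\infty$ on $0<u<1/3$. The eigenvalues of the DC matrix $\sigma^{xx}_{ij}$ are

$$\sigma_\perp=\sqrt{\frac{1-3u}{u}}\quad(\text{twice}),\qquad \sigma_\parallel=\frac{2(1-2u)}{\sqrt{u(1-3u)}}. \tag{5.10}$$

The first decreases monotonically with $p$. The logarithmic derivative of the second is $(4u-1)/[2u(1-2u)(1-3u)]$. Its only stationary point is thus a minimum, $\sigma_\parallel=4$, at $p=q$.

More can be said on the supersymmetric background (3.7). By (3.8), $\det X=W^4f'/2w$, which vanishes at $\varrho=\pm\varrho_+$. Two eigenvalues of $X$ are therefore $\varrho\mp\varrho_+$, and we call their conductivities $\sigma_\mp$. Neither is the $\eta$ channel, since $\Delta=mb_2\neq0$ at $r=-b_2$.

For these two channels put $j=UZ\psi'$. Equation (3.14) gives $\psi=-(\varrho\pm\varrho_+)^2j'/\omega^2$. In both cases $\chi=(\varrho\pm\varrho_+)j$ then obeys the same doubly confluent Heun equation,

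$$\chi''+\frac{\omega^2W^2}{(\varrho^2-\varrho_+^2)^4}\,\chi=0. \tag{5.11}$$

Normalize its ingoing solution by $\chi=\varrho+c(\omega)+O(1/\varrho)$. Since $1/\sigma=-i\omega\psi/j$ at the boundary,

$$\frac1{\sigma_\mp}=\frac i\omega\big(\pm\varrho_+-c(\omega)\big),\qquad\text{so}\qquad \frac1{\sigma_-}-\frac1{\sigma_+}=\frac{2i\varrho_+}{\omega}. \tag{5.12}$$

This relation is exact at all frequencies. As a check, it gives $\sigma_-\simeq-i\omega/2\varrho_+$ at low frequency, in agreement with (5.5).

### 5.2 Thermal conductivity

Let $T>0$. Using (4.1) and (5.1), we can write (2.6) with an auxiliary velocity $v$:

$$\tilde J=qv+\Sigma(\tilde E-\mu\zeta),\qquad J^Q=wv-\mu\cdot\tilde J,\qquad -i\omega wv=q\cdot\tilde E+Ts\zeta. \tag{5.13}$$

These linear equations give all the thermoelectric coefficients, at any frequency, as rational functions of the $\sigma_a$. Their coefficients are continuous at $\omega=0$. The DC limit is therefore the solution at $\omega=0$, whenever that solution is unique.

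At $\omega=0$, the last equation implies $\mathsf L^T(\tilde E-\mu\zeta)=\tilde E$. With (5.6) and $v_+=v-\mu^TG^+\tilde E/w$, the system becomes

$$\tilde J=G^+\tilde E+qv_+,\qquad J^Q=Tsv_+,\qquad q\cdot\tilde E+Ts\zeta=0.$$

These have the form of the known DC horizon equations [13, 14].

There are two thermal conductivities. The coefficient $\bar\kappa=J^Q/T\zeta$ is measured at zero electric fields, which by (2.5) means $\tilde J_0=\tilde E_i=0$. The open-circuit coefficient $\kappa$, which is the one considered in Ref. [5], is measured at zero electric currents, which means $\tilde E_0=\tilde J_i=0$. The first problem has a unique solution if $p\ne0$, and the second if some $q_i\ne0$. We obtain

$$\bar\kappa=\frac{Ts^2G_0^+}{p^2}=\frac{8\pi^2T\Lambda}{u_0(1-u_0)},\qquad
\kappa=\frac{Ts^2}{\sum_iq_i^2/G_i^+}=\frac{8\pi^2T\Lambda}{\sum_{i=1}^3u_i(1-u_i)}. \tag{5.14}$$

In terms of the normalized charges, neither depends on the deformation.

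At fixed $s$ and $q_i$, equations (4.3) and (5.14) give $\kappa\propto u_0^{1/4}(\sum_Iu_I-1)$. Hence $\kappa$ strictly decreases as $|p|$ grows.

If instead the charges are fixed and the temperature is taken to zero, an optimal magnetic charge appears. For equal electric charges,

$$\lim_{T\to0}\frac\kappa T=\frac{8\pi^2}{3}\,\frac{\sqrt{u(1-3u)}}{1-u},$$

with $u$ determined by (5.9). The logarithmic derivative is $(1-5u)/[2u(1-u)(1-3u)]$. There is a unique maximum, at $u=1/5$:

$$p=\sqrt{\tfrac38}\;q,\qquad \frac\kappa T=\frac{2\sqrt2}{3}\pi^2. \tag{5.15}$$

## 6 Conclusion

We have solved the homogeneous transport problem of the deformed STU model, keeping the full coupling between the gauge fields and the metric. The model contains the $st^2$ theory for every allowed deformation, which gives its thermal black branes. The coupled perturbations reduce to the four scalar equations (3.14). This extends the DC matrix of Ref. [6] to all frequencies, to the deformed model, and to non-zero magnetic charge.

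The exact solution answers the question posed in Ref. [5]. Magnetic charge makes the conductivity finite, and no value of it produces superconductivity. The idea of an optimal magnetic charge survives for heat transport, where (5.15) gives its value for equal electric charges.

Our results concern zero spatial momentum in the classical two-derivative theory. They do not address stability against other perturbations, such as the charged scalars of a string embedding. For $A\ne0$ they cover the three-charge family of Refs. [4, 5], while for $A=0$ all four charges are free. It would be interesting to know whether the decoupling extends to the general eight-charge branes of Ref. [21].
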